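\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title[Moderate deviations for the contact process]{Moderate deviations for the asymptotic shape of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82C22.}
\keywords{Contact process, shape theorem, moderate deviations, concentration inequalities, subadditivity.}

\begin{document}

\begin{abstract}
We give a rate of convergence in the shape theorem for the contact process on $\Z^d$, in every dimension and for every supercritical infection rate. Given survival, the first infection time of a site $x$ has variance $O(\|x\|\log\|x\|)$ and satisfies moderate deviation bounds. At time $t$, the region reached by the infection agrees with the limit shape up to $O(\sqrt t\log t)$, and so does its coupled part. The results also hold for uniformly supercritical random rates that are i.i.d.\ in space and stationary in time. The proof adapts the mesoscopic shortcuts that Garet and Marchand introduced for the chemical distance.
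\end{abstract}

\maketitle

\section{Introduction and results}

We consider the contact process on $\Z^d$, $d\ge1$: an infected site recovers at rate $1$ and infects each neighbor at rate $\lambda$. The critical value is denoted by $\lambda_c$. Our main concern is a constant rate $\lambda>\lambda_c$, but random rates cause little extra work. We therefore fix $\lambda_c<\lambda_-\le\lambda_+<\infty$ and give each unoriented edge $e$ a rate $(\lambda_e(t))_{t\in\R}$, which is a measurable process with values in $[\lambda_-,\lambda_+]$. We assume that these processes are independent, identically distributed and stationary in $t$. The classical model is the case $\lambda_-=\lambda_+$.

The probability $\P$ governs both the rates and the process. Let $\xi^S_t$ be the set of infected sites at time $t$ when the initial set is $S$; all these processes are built on one graphical construction. Let $\tau$ be the extinction time of $\xi^0$, and $\Pb=\P(\cdot\mid\tau=\infty)$. The hitting time and the coupling time of $x$ are
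$$
T(x)=\inf\{t\ge0: x\in\xi^0_t\},\qquad
T'(x)=\inf\{t\ge0:\ \forall s\ge t,\ x\notin\xi^{\Z^d}_s\setminus\xi^0_s\}.
$$
We set $\mathcal H_t=\{x:T(x)\le t\}$ and $\mathcal K_t=\{x:T'(x)\le t\}$, and we write $\|\cdot\|$ for the supremum norm.

The shape theorem says that $\mathcal H_t/t$ and $(\mathcal H_t\cap\mathcal K_t)/t$ converge $\Pb$-almost surely to the unit ball of a deterministic norm. For a constant rate, it was proved by Durrett and Griffeath~\cite{DG82} when $\lambda$ is large. It holds for all $\lambda>\lambda_c$ by the work of Bezuidenhout and Grimmett~\cite{BG} and Durrett~\cite{D91}. Garet and Marchand extended it to static random rates~\cite{GM12} and obtained large deviation bounds~\cite{GM14}; see Deshayes and Siest~\cite{DS} for related models. All these results leave an error $o(t)$. For $d=1$ and a constant rate, the rightmost infected site obeys a central limit theorem (Galves and Presutti~\cite{GP}, see also Kuczek~\cite{Ku}). For $d\ge2$, to our knowledge, no error term better than $o(t)$ was known, even for the classical model. Our main result provides one.

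\begin{theorem}\label{main}
There exist a norm $\mu$ on $\R^d$ and constants $A,B,C>0$ such that, for every $x\in\Z^d\setminus\{0\}$,
\begin{equation}\label{L1}
\Eb\,|T(x)-\mu(x)|\le C\sqrt{\|x\|}\log(2\|x\|),
\end{equation}
\begin{equation}\label{moder}
\forall s\ge C\log(2\|x\|)\qquad
\Pb\left(\frac{|T(x)-\mu(x)|}{\sqrt{\|x\|}}>s\right)\le Ae^{-Bs}.
\end{equation}
Moreover, $\Pb$-almost surely, for all large $t$,
\begin{equation}\label{shape}
\mathcal B_\mu(t-C\sqrt t\log t)\cap\Z^d\subset\mathcal H_t\cap\mathcal K_t\subset\mathcal H_t\subset\mathcal B_\mu(t+C\sqrt t\log t),
\end{equation}
where $\mathcal B_\mu(a)=\{z\in\R^d:\mu(z)\le a\}$.
\end{theorem}

By Fubini's theorem, \eqref{shape} also holds for almost every fixed realization of the rates. No mixing in time is assumed, so the existence of $\mu$ is part of the statement. The one-dimensional central limit theorem shows that the exponent $1/2$ cannot be lowered in a statement covering all dimensions. For $d\ge2$ it is not expected to be sharp. We do not remove the logarithms, and we do not obtain the sublinear variance known in first-passage percolation~\cite{BKS}.

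Theorem~\ref{main} comes from separate estimates on the fluctuations of $T(x)$ and on its mean.

\begin{theorem}\label{second}
There exist a norm $\mu$ and constants $A,B,C>0$ such that, for every $x\in\Z^d\setminus\{0\}$,
\begin{equation}\label{var}
\Eb\big[(T(x)-\Eb T(x))^2\big]\le C\|x\|\log(2\|x\|),
\end{equation}
\begin{equation}\label{conc}
\forall s\ge0\qquad
\Pb\left(\frac{|T(x)-\Eb T(x)|}{\sqrt{\|x\|}}>s\right)\le A\exp\left(-\frac{Bs^2}{s+\log(2\|x\|)}\right),
\end{equation}
\begin{equation}\label{mean}
|\Eb T(x)-\mu(x)|\le C\sqrt{\|x\|}\log(2\|x\|).
\end{equation}
\end{theorem}

This division goes back to the work of Kesten~\cite{Ke} and Alexander~\cite{Al} on first-passage percolation. We take our main idea from Garet and Marchand~\cite{GM10}, who proved bounds of the same order for the chemical distance in supercritical percolation. They add slow deterministic \emph{red edges} at a mesoscopic scale, chosen according to the deviation under study. These edges limit the effect of a bad region, and with high probability the original model can do without them.

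In~\cite{GM10}, concentration then follows by resampling a box: an optimal path crosses the box along a red edge and resumes its course. This argument is not available for the contact process. A detour takes time, and when it ends, the space-time path that the infection was following has moved on. We compare conditional expectations instead of paths. A delayed front sees different randomness, but this randomness has the same law, and that is enough to bound the increments of a martingale. Related martingales, built on a growing set, appear in the work of Armstrong, Cardaliaguet and Souganidis~\cite{ACS} and of Aldous~\cite{Ald}. Fukushima and Junk~\cite{FJ} also insert a layer of time to bound martingale increments, in order to count open paths in oriented percolation.

For the mean value, we use Alexander's convex hull argument~\cite{Al}. Following Tessera~\cite{Te}, we start it from the existence of approximate midpoints.

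In Section~2, we derive connection estimates from the classical ones and deduce Theorem~\ref{main} from Theorem~\ref{second}. Section~3 introduces the red edges and proves \eqref{var} and \eqref{conc}. Section~4 proves \eqref{mean}.

\section{Some preliminary inequalities}

From now on, $A,B,C$ are positive constants that depend only on $d,\lambda_-,\lambda_+$ and may change from line to line. We set $\Lambda_a=\{x\in\Z^d:\|x\|\le a\}$.

\subsection{Classical estimates}

Each site carries a Poisson process of recovery marks with rate $1$ on $\R$. Each oriented edge $(x,y)$ carries a Poisson process on $\R\times[0,\lambda_+]$ with Lebesgue intensity. These processes are independent of each other and of the rates. A point $(t,u)$ on $(x,y)$ is an \emph{arrow} from $x$ to $y$ at time $t$ if $u\le\lambda_{\{x,y\}}(t)$. It is a \emph{basic arrow} if $u\le\lambda_-$.

An open path is a right-continuous path that runs forward in time, avoids recovery marks, and jumps only along arrows. We write $(x,s)\to(y,t)$ if an open path joins these two points. Then $\xi^S_t$ is the set of $y$ such that $(x,0)\to(y,t)$ for some $x\in S$.

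The law of the construction is invariant under translations in space and time, and under $x\mapsto-x$. Reversing time and all arrows gives a model satisfying the same assumptions. For $S\subset\Z^d$, let $\F_S$ be generated by the rates and Poisson processes, at all times, of the sites of $S$ and of the edges with both ends in $S$. Then $\F_S$ and $\F_{S^c}$ are independent.

A \emph{chain} is a sequence of arrows with increasing times, each starting where the previous one ends. In a time interval of length $t$, the expected number of chains of $u$ arrows starting at a given site is at most $(2d\lambda_+t)^u/u!$. The same holds for chains ending at that site. Fix an integer $M\ge2e^2d\lambda_+$. For a given site and a given interval of length $t$, we get
\begin{equation}\label{speed}
\forall u\ge Mt\qquad \P(\text{a chain of at least $u$ arrows starts, or ends, at the site})\le2e^{-u}.
\end{equation}

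The basic arrows define a classical contact process with rate $\lambda_->\lambda_c$. We denote its sets, extinction time and hitting times by $\underline\xi,\underline\tau,\underline T$. Let $\rho=\P(\underline\tau=\infty)>0$, so that $\P(\tau=\infty)\ge\rho$. We use the following estimates: there is $c_0>0$ such that, for $t\ge0$ and $\|z\|\le c_0t$,
\begin{align}
\P(t<\underline\tau<\infty)&\le Ae^{-Bt},\label{E1}\\
\P(\underline\tau=\infty,\ \underline T(z)>t)&\le Ae^{-Bt},\label{E2}\\
\P(\underline\tau=\infty,\ z\in\underline\xi^{\Z^d}_t\setminus\underline\xi^0_t)&\le Ae^{-Bt}.\label{E3}
\end{align}
These are the standard inputs of the shape theorem. They come from~\cite{DG82} for large rates, from~\cite{DG83} for $d=1$, and from~\cite{BG,D91} in general; see also~\cite{GM12,GM14}.

For the rest of the paper, we fix $c=c_0/4$ and an integer $K\ge\max(4,4M/c)$.

\subsection{Connection estimates}

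We say that $(y,s)$ \emph{lives for $r$} if an open path joins it to time $s+r$, and that it \emph{has age $r$} if an open path joins time $s-r$ to it. It is \emph{fertile} if open paths using only basic arrows join it to arbitrarily late times. It is \emph{rooted} if such paths join arbitrarily early times to it.

\begin{lemma}\label{restart}
Let $r\ge1$ be an integer. Outside an event of probability at most $Ae^{-Br}$, the following holds: if $\xi^0_r\ne\emptyset$, there is a fertile point $(y,s)\in\Lambda_{Mr}\times\{0,\dots,r\}$ with $(0,0)\to(y,s)$. In particular,
\begin{equation}\label{finite}
\P(\xi^0_r\neq\emptyset,\ \tau<\infty)\le Ae^{-Br}.
\end{equation}
\end{lemma}

\begin{proof}
We use the usual restart procedure. Set $\sigma_0=0$. If $\sigma_j<\infty$, choose $y_j\in\xi^0_{\sigma_j}$ by a fixed rule, with $y_j=0$ if this set is empty. Let $\sigma_{j+1}-\sigma_j$ be the lifetime, rounded up, of the basic process started from $(y_j,\sigma_j)$. Given the rates and the Poisson processes up to time $\sigma_j$, this increment has the law of $\lceil\underline\tau\rceil$.

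By \eqref{E1} and since $\rho>0$, there is $\beta>0$ with $\E[e^{\beta\lceil\underline\tau\rceil};\underline\tau<\infty]<1$. Hence there is almost surely a last finite term $\sigma_*$, and $\E[e^{\beta\sigma_*}]<\infty$. If $\sigma_*\le r$ and $\xi^0_r\ne\emptyset$, the point chosen at time $\sigma_*$ is infected and fertile. Its position is controlled by \eqref{speed}.
\end{proof}

\begin{lemma}\label{connect}
Let $r\ge1$ and $t\ge Kr$ be integers, and let $\|z\|\le ct$. Then
\begin{align}
\P(\xi^0_r\ne\emptyset,\ T(z)>t)&\le Ae^{-Br},\label{hit}\\
\P(\xi^0_r\ne\emptyset,\ (z,t)\text{ has age }r,\ z\notin\xi^0_t)&\le Ae^{-Br}.\label{meet}
\end{align}
\end{lemma}

\begin{proof}
We begin with \eqref{meet}. Apply Lemma~\ref{restart} forward from $(0,0)$ and backward from $(z,t)$. Outside an event of probability $Ae^{-Br}$, we obtain a fertile point $(y,s)$ as in that lemma, and a rooted point $(y',s')\to(z,t)$ with $s'\in\{t-r,\dots,t\}$ and $\|y'-z\|\le Mr$. By the choice of $K$,
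$$
s'-s\ge t/2,\qquad \|y'-y\|\le ct+2Mr\le2ct\le c_0(s'-s).
$$
For fixed $y,s,y',s'$, estimate \eqref{E3} bounds by $Ae^{-Bt/2}$ the probability that $(y,s)$ is fertile, $(y',s')$ is rooted, and no open path joins them. There are at most $Cr^{2d+2}$ choices, and \eqref{meet} follows.

For \eqref{hit}, we have likewise $t-s\ge t/2$ and $\|z-y\|\le c_0(t-s)$. We apply \eqref{E2} from each possible $(y,s)$.
\end{proof}

Taking $r=\lfloor t/K\rfloor$ in \eqref{hit} gives a first bound on hitting times.

\begin{coro}\label{linear}
For $x\ne0$ and $t\ge C\|x\|$, we have $\Pb(T(x)>t)\le Ae^{-Bt}$. In particular, $\Eb[T(x)^4]\le C\|x\|^4$.
\end{coro}

\subsection{Estimates for the coupling time}

\begin{lemma}\label{localcoupling}
For every integer $r\ge1$ and every $z\in\Lambda_{2Mr}$,
$$\P(\xi^0_r\ne\emptyset,\ T'(z)>Kr)\le Ae^{-Br}.$$
\end{lemma}

\begin{proof}
By \eqref{finite}, we may work on $\{\tau=\infty\}$. If $T'(z)>Kr$, there are an integer $j\ge Kr$ and $t\in[j,j+1)$ such that $z\in\xi^{\Z^d}_t\setminus\xi^0_t$. Take an open path from time $0$ to $(z,t)$, and let $z'$ be its position at time $j$. Then $(z',j)$ has age $j$, and $z'\notin\xi^0_j$.

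If $\|z'-z\|\ge cj/2$, a chain of at least $cj/2\ge M$ arrows ends at $z$ during $[j,j+1]$, and \eqref{speed} applies. Otherwise $\|z'\|\le2Mr+cj/2\le cj$, and we apply \eqref{meet} with $\lfloor j/K\rfloor$ in place of $r$. Summing over $z'$, each $j$ contributes at most $Aj^de^{-Bj}$. It remains to sum over $j\ge Kr$.
\end{proof}

\begin{lemma}\label{coupling}
For every $x\ne0$ and every integer $r\in[1,\|x\|]$,
$$\Pb(T'(x)>T(x)+Kr)\le A\|x\|e^{-Br}.$$
\end{lemma}

\begin{proof}
We use Corollary~\ref{linear}, \eqref{speed} and translates of Lemma~\ref{localcoupling}. Outside an event of $\Pb$-probability $A\|x\|e^{-Br}$, we have $T(x)\le C\|x\|$, and every integer $s\in[0,C\|x\|]$ has the following properties:
\begin{itemize}
\item no chain of $2Mr$ arrows ends at $x$ during $[s,s+2r]$;
\item if $y\in x+\Lambda_{2Mr}$ and $(y,s)$ lives for $r$, then $(y,s)\to(x,u)$ for every $u>s+Kr$ such that an open path joins time $s$ to $(x,u)$.
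\end{itemize}
Take $s=\max(0,\lfloor T(x)\rfloor-r)$, and let $y$ be the position at time $s$ of an open path from $(0,0)$ to $(x,T(x))$. Since $T(x)\le s+2r$, the first property gives $\|y-x\|\le2Mr$. The point $(y,s)$ lives for $r$: this follows from the path itself if $s>0$, and from $\tau=\infty$ if $s=0$. The second property now gives $T'(x)\le s+Kr$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Assume Theorem~\ref{second}. Inequality \eqref{L1} follows from \eqref{var}, \eqref{mean} and the Cauchy--Schwarz inequality. If $s\ge C\log(2\|x\|)$ with $C$ large, then \eqref{mean} gives $|\Eb T(x)-\mu(x)|\le s\sqrt{\|x\|}/2$. Applying \eqref{conc} with $s/2$ proves \eqref{moder}.

Now take $s$ in \eqref{moder} and $r$ in Lemma~\ref{coupling} to be large multiples of $\log\|x\|$. By the Borel--Cantelli lemma, $\Pb$-almost surely, all but finitely many $x$ satisfy
$$
\mu(x)-C\sqrt{\|x\|}\log\|x\|\le T(x)\le\max(T(x),T'(x))\le\mu(x)+C\sqrt{\|x\|}\log\|x\|.
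$$
For the remaining sites, $T(x)$ and $T'(x)$ are finite, by Corollary~\ref{linear} and Lemma~\ref{localcoupling}. For large $t$, each of the conditions $\mu(x)\le t$ and $T(x)\le t$ thus implies $\|x\|\le Ct$. The error terms above are then at most $C\sqrt t\log t$, which gives \eqref{shape}. \qed

\section{Moderate deviations}

This section proves \eqref{var} and \eqref{conc}. Fix an integer scale $r\ge1$ and set
$$
J=KM,\qquad L=Kr,\qquad R=Jr.
$$
Note that $J$ does not depend on $r$, and neither will the constants $A,B,C$.

We build an oriented graph on $\Z^d\times\{0,1,\dots\}$, where $(y,k)$ stands for the space-time point $(y,kL)$. From $(y,k)$ to $(y',k+1)$, we put
\begin{itemize}
\item a \emph{black edge} if an open path joins $(y,kL)$ to $(y',(k+1)L)$ without leaving $y+\Lambda_R$;
\item a \emph{red edge} if $\|y'-y\|\le r$.
\end{itemize}
The black edges leaving $y$ are $\F_{y+\Lambda_R}$-measurable. The red edges are deterministic, and they allow a path to wait at a site.

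Let $N_k(S,x)$ be the smallest number of edges of a path from $S\times\{k\}$ to the site $x$. Its law does not depend on $k$. We write $N(x)=N_0(\{0\},x)$ and $\zeta_k=\{x:N(x)\le k\}$. Thanks to waiting, $\zeta_k$ is also the set of sites reached in exactly $k$ steps. For every realization,
\begin{equation}\label{det}
\zeta_k+\Lambda_r\subset\zeta_{k+1}\subset\zeta_k+\Lambda_R,\qquad
\frac{\|x\|}R\le N(x)\le\left\lceil\frac{\|x\|}r\right\rceil.
\end{equation}

We first study $N(x)$, and then show that $LN(x)$ is close to $T(x)$.

\begin{lemma}\label{azuma}
Let $x\in\Z^d$, and let $m\ge\max(1,\|x\|/r)$ be an integer. Then $\Var N(x)\le16J^2m$, and
\begin{equation}\label{azumaeq}
\forall u>0\qquad\P(|N(x)-\E N(x)|\ge u)\le2\exp\left(-\frac{u^2}{32J^2m}\right).
\end{equation}
Moreover, for all $x,y\in\Z^d$,
\begin{equation}\label{subadd}
\E N(x+y)\le\E N(x)+\E N(y)+3J.
\end{equation}
\end{lemma}

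\begin{proof}
For a finite nonempty set $S$, put $S^+=S+\Lambda_{3R}$ and $F_x(S)=\E N_0(S^+,x)$. The function $F_x$ is nonincreasing in $S$. Since $J$ red steps enlarge any set by $\Lambda_R$, we have $N_0(S^+,x)\le J+N_J(S^++\Lambda_R,x)$. Stationarity in time gives
\begin{equation}\label{lip}
F_x(S)\le J+F_x(S+\Lambda_R).
\end{equation}
Let $\mathcal G_k=\sigma(\zeta_0,\dots,\zeta_k)$. The key estimate is
\begin{equation}\label{key}
F_x(\zeta_k)\le\E\big[(N(x)-k)^+\mid\mathcal G_k\big]\le F_x(\zeta_k)+3J.
\end{equation}

To prove it, consider an atom $E=\{\zeta_0=S_0,\dots,\zeta_k=S_k\}$ of $\mathcal G_k$, and write $S=S_k$. The event $E$ is determined by black edges leaving sites of $S$, so $E\in\F_{S+\Lambda_R}$. On $E$, we have $(N(x)-k)^+=N_k(S,x)$. By monotonicity on one side and $3J$ red steps on the other,
\begin{equation}\label{sandwich}
N_k(S^+,x)\le N_k(S,x)\le3J+N_{k+3J}(S^+,x).
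\end{equation}
When we start from $S^+$, red edges keep all of $S^+$ occupied forever. Hence, for every $j$, the variable $N_j(S^+,x)$ depends only on black edges that end at sites $y'\notin S^+$. Such an edge is $\F_{y'+\Lambda_{2R}}$-measurable, and $y'+\Lambda_{2R}$ does not meet $S+\Lambda_R$. So $N_k(S^+,x)$ and $N_{k+3J}(S^+,x)$ are both independent of $E$. They have the same mean $F_x(S)$, and \eqref{key} follows from \eqref{sandwich}.

Now let $X_k=\E[N(x)\mid\mathcal G_k]$. By \eqref{key},
$$
X_k=\min(N(x),k)+F_x(\zeta_k)+\varepsilon_k,\qquad 0\le\varepsilon_k\le3J.
$$
By \eqref{det} and \eqref{lip}, $-J\le F_x(\zeta_{k+1})-F_x(\zeta_k)\le0$. Therefore $|X_{k+1}-X_k|\le4J$. Also, $X_0=\E N(x)$, and $X_m=N(x)$ because $N(x)\le m$. The variance bound follows from the orthogonality of the increments, and \eqref{azumaeq} is the Azuma--Hoeffding inequality.

Finally, on the event $\{N(x)=k\}\in\mathcal G_k$, we have $x\in\zeta_k$, so
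$$F_{x+y}(\zeta_k)\le\E N_0(\{x\},x+y)=\E N(y).$$
By \eqref{key}, $\E[N(x+y)\mid\mathcal G_k]\le k+\E N(y)+3J$ on this event. Integrating and summing over $k$ gives \eqref{subadd}.
\end{proof}

The next lemma says that the contact process can imitate every use of red edges, without accumulating delays.

\begin{lemma}\label{compare}
Let $n=\|x\|\ge r$. There is an event $G$ with $\P(G^c)\le An^{2d+2}e^{-Br}$ such that
$$|T(x)-LN(x)|\le JL\qquad\text{on }G\cap\{\tau=\infty\}.$$
\end{lemma}

\begin{proof}
Let $G$ be the event that the following hold for all $y,z\in\Lambda_{4Jn}$ and all $s,t\in r\Z\cap[0,4Jn]$.
\begin{enumerate}
\item[(a)] Every open path that starts at $(y,s)$ and has duration at most $r$ stays in $y+\Lambda_{Mr}$.
\item[(b)] Suppose that $(y,s)$ lives for $r$, that $t-s\ge L$, and that $\|z-y\|\le c(t-s)$. Then $(y,s)\to(z,u)$ for some $u\le t$. If in addition $(z,t)$ has age $r$, then $(y,s)\to(z,t)$.
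\end{enumerate}
The bound on $\P(G^c)$ follows from \eqref{speed} and Lemma~\ref{connect}. We now work on $G\cap\{\tau=\infty\}$ and write $N=N(x)$. Since $N\le2n/r$, we have $(N+1)L\le3Kn$ and $(N+1)R\le3Jn$. This keeps all the points used below within the range of (a) and (b).

Let $0=x_0,\dots,x_N=x$ be the sites of an optimal path, and fix a color for each of its steps. If step $k$, from $x_k$ to $x_{k+1}$, is black, let $\gamma_k$ be a corresponding open path on $[kL,(k+1)L]$. Let $p_k$ and $q_k$ be its space-time points at times $(k+1)L-r$ and $kL+r$. Then $p_k$ lives for $r$, $q_k$ has age $r$, and $q_k\to p_k$.

We show by induction that $(0,0)\to p_k$ for every black step $k$. Let $p=p_{k'}$, where $k'$ is the previous black step, or $p=(0,0)$ if there is none. In both cases $p$ is reached from $(0,0)$ and lives for $r$. Let $j$ be the number of red steps between $p$ and step $k$. If $j=0$, the open paths concatenate, and $p\to p_k$. If $j\ge1$, then $q_k$ comes at least $jL$ time units after $p$. By (a), the distance between their sites is at most
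$$2Mr+jr\le3Mjr\le cjL.$$
So (b) gives $p\to q_k$, and thus $p\to p_k$.

Now let $p$ be the last of the points $p_k$, or $(0,0)$ if all steps are red, and let $j\ge0$ be the number of red steps after it. The time from $p$ to $(N+1)L$ is at least $(j+1)L$. The distance from the site of $p$ to $x$ is at most $Mr+jr\le c(j+1)L$. By (b),
$$T(x)\le(N+1)L.$$

Conversely, take an open path from $(0,0)$ to $(x,T(x))$. Applying (a) on successive intervals of length $r$, we see that it stays in $\Lambda_{3Jn}$. We also see that during each interval $[kL,(k+1)L]$ it stays within distance $KMr=R$ of its position at time $kL$. It thus provides $\lfloor T(x)/L\rfloor$ consecutive black edges, ending within distance $R$ of $x$. Adding $J$ red edges, we get $LN\le T(x)+JL$.
\end{proof}

For $n\ge1$, set $r_n=\lceil C_*\log(2n)\rceil$. We choose the constant $C_*$ so large that, in Lemma~\ref{compare},
\begin{equation}\label{bad}
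r_n\le r\le n\quad\Longrightarrow\quad\P(G^c)\le An^{-4}e^{-Br}.
\end{equation}
Let $n_0$ be such that $r_n+1\le n/2$ for all $n\ge n_0$. We write $g_r(x)=L\,\E N(x)$.

\begin{proof}[Proof of \eqref{var}]
Let $n=\|x\|$ and $r_n\le r\le n$. Apply Lemma~\ref{azuma} with $m=\lceil n/r\rceil\le2n/r$:
$$
\Eb\big[(LN(x)-g_r(x))^2\big]\le\rho^{-1}L^2\Var N(x)\le Crn.
$$
We have $LN(x)\le2Kn$. So Lemma~\ref{compare}, the Cauchy--Schwarz inequality, Corollary~\ref{linear} and \eqref{bad} give
$$
\Eb\big[(T(x)-LN(x))^2\big]\le J^2L^2+Cn^2\,\Pb(G^c)^{1/2}\le Crn.
$$
Hence, for $r_n\le r\le n$,
\begin{equation}\label{L2}
\Eb\big[(T(x)-g_r(x))^2\big]\le Crn,\qquad|\Eb T(x)-g_r(x)|\le C\sqrt{rn}.
\end{equation}
Taking $r=r_n$ proves \eqref{var} for $n\ge n_0$. Smaller values of $n$ are covered by Corollary~\ref{linear}.
\end{proof}

\begin{proof}[Proof of \eqref{conc}]
Let $n=\|x\|$. Suppose first that $n\ge n_0$ and $s\le n/2$. Take $r=r_n+\lceil s\rceil$, so that $r_n\le r\le n$ and $s\le r\le C(s+\log(2n))$. By \eqref{L2}, there is a constant $C_1$ such that
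$$|\Eb T(x)-g_r(x)|+JL\le C_1\sqrt{rn}.$$
If $s\le2C_1\sqrt r$, then $s^2/(s+\log(2n))$ is bounded, and \eqref{conc} holds for $A$ large. Otherwise, Lemmas~\ref{compare} and~\ref{azuma} give
\begin{align*}
\Pb\big(|T(x)-\Eb T(x)|>s\sqrt n\big)
&\le\rho^{-1}\P\big(|LN(x)-g_r(x)|>s\sqrt n/2\big)+\rho^{-1}\P(G^c)\\
&\le Ae^{-Bs^2/r}+Ae^{-Br}.
\end{align*}
This implies \eqref{conc}.

Suppose now that $n<n_0$ or $s>n/2$. We may assume that $s$ exceeds a large constant, and then $s\sqrt n$ exceeds a large multiple of $n$. By Corollary~\ref{linear}, $\Eb T(x)\le s\sqrt n$. The event in \eqref{conc} thus implies $T(x)>s\sqrt n$, and the same corollary bounds its probability by $Ae^{-Bs}$.
\end{proof}

\section{Asymptotic behavior of the mean hitting time}

It remains to construct $\mu$ and to prove \eqref{mean}. We first work at a fixed scale $r$, with constants that do not depend on $r$. Afterwards we let $r$ grow with $\|x\|$.

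By \eqref{subadd}, the function $h(x)=\E N(x)+3J$ is subadditive on $\Z^d$. It is also even. Hence
$$\mu_r(x)=\lim_{j\to\infty}\frac{h(jx)}j\le h(x)$$
exists and extends to a norm on $\R^d$. By \eqref{det},
\begin{equation}\label{normbounds}
\|z\|/R\le\mu_r(z)\le\|z\|/r.
\end{equation}

\begin{prop}\label{gap}
If $\|x\|\ge r$, then
$$0\le h(x)-\mu_r(x)\le C\sqrt{\frac{\|x\|}r\log(2\|x\|)}.$$
\end{prop}

Let us first deduce \eqref{mean}, which completes the proof of Theorem~\ref{second}.

\begin{proof}[Proof of \eqref{mean}]
Write $f(x)=\Eb T(x)$ and $\nu_r=L\mu_r$. Proposition~\ref{gap} and \eqref{L2} show that, for $n=\|x\|$ and $r_n\le r\le n$,
\begin{equation}\label{approx}
|f(x)-\nu_r(x)|\le C\sqrt{rn\log(2n)}.
\end{equation}
For large $n$, we apply this to $x$ and to $2x$ with the same scale $r=r_{2n}$. Since $\nu_r(2x)=2\nu_r(x)$, we get
$$|f(2x)-2f(x)|\le C\sqrt n\log(2n).$$
By Corollary~\ref{linear}, this extends to all $x\neq0$ after increasing $C$. Summing along $x,2x,4x,\dots$, we see that $\mu(x)=\lim_j2^{-j}f(2^jx)$ exists and that
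$$
|f(x)-\mu(x)|\le C\sum_{j\ge0}2^{-j/2}\sqrt n\log(2^{j+1}n)\le C\sqrt n\log(2n).
$$

We must check that $\mu$ is the restriction of a norm. Fix $x\neq0$. For large $r$, let $j$ be the largest integer such that $n'=2^j\|x\|$ satisfies $r_{n'}\le r$. Then $r<r_{2n'}$, so $j\to\infty$ as $r\to\infty$, and $r\le C\log(2n')\le n'$ for large $r$. Applying \eqref{approx} to $2^jx$ and dividing by $2^j$, we obtain $\nu_r(x)\to\mu(x)$. By \eqref{normbounds}, the norms $\nu_r$ lie between $\|\cdot\|/M$ and $K\|\cdot\|$. They converge on $\Z^d$, hence on $\R^d$ by homogeneity and equicontinuity, and their limit is a norm.
\end{proof}

We turn to Proposition~\ref{gap}. Let $\mathcal A(t)=\{x\in\Z^d:h(x)\le t\}$. This set is finite by \eqref{det}, and we denote its convex hull by $\mathcal C(t)$. The only further probabilistic input is the existence of approximate midpoints.

\begin{lemma}\label{midpoint}
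There is a constant $D>0$ such that, with $\Delta(t)=D\sqrt{t\log(2rt)}$,
$$\forall t\ge1\qquad\mathcal A(2t)\subset\mathcal A(t+\Delta(t))+\mathcal A(t+\Delta(t)).$$
\end{lemma}

\begin{proof}
Let $x\in\mathcal A(2t)$. By \eqref{det}, $\|x\|/r\le2Jt$, so Lemma~\ref{azuma} gives $\Var N(x)\le48J^3t$. Set $k=\lceil t+5J^{3/2}\sqrt t\,\rceil\le Ct$. By Chebyshev's inequality, $\P(N(x)\le2k)\ge1/2$.

On this event, there is a path of exactly $2k$ steps from $0$ to $x$. Its position after $k$ steps lies in $\Lambda_{kR}$. Hence some deterministic $y\in\Lambda_{kR}$ satisfies
$$
\P\big(N(y)\le k,\ N_k(\{y\},x)\le k\big)\ge\tfrac12(2kR+1)^{-d}.
$$
Let $v$ be $y$ or $x-y$. By stationarity, $\P(N(v)\le k)\ge\frac12(2kR+1)^{-d}$, and in particular $\|v\|\le kR$. Comparing with \eqref{azumaeq} for $m=Jk$, we find
$$
\E N(v)\le k+\sqrt{32J^3k\log\big(4(2kR+1)^d\big)}.
$$
Since $2kR+1\le Crt$, this gives $h(v)\le t+\Delta(t)$ for a suitable $D$.
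\end{proof}

The function $\Delta$ is increasing on $[1,\infty)$, and $\Delta(2^it)\le2^{i/2}\sqrt{1+i}\,\Delta(t)$ for integers $i\ge0$. We set $D'=\sum_{i\ge0}2^{-i/2}\sqrt{1+i}$.

\begin{lemma}\label{hull}
Let $t_0\ge1$ and $a=t_0-D'\Delta(t_0)$. If $a\ge1$, then $\{z\in\R^d:\mu_r(z)\le a\}\subset\mathcal C(t_0)$.
\end{lemma}

\begin{proof}
Define $t_{j+1}=2(t_j-\Delta(t_j))$. By induction,
$$
2^jt_0\ge t_j\ge2^j\Big(t_0-\sum_{i<j}2^{-i}\Delta(2^it_0)\Big)\ge2^ja.
$$
The number $t=t_{j+1}/2$ satisfies $t\ge1$ and $t+\Delta(t)\le t_j$. Taking convex hulls in Lemma~\ref{midpoint}, we get $\mathcal C(t_{j+1})\subset2\,\mathcal C(t_j)$. Therefore $\mathcal C(2^ja)\subset2^j\mathcal C(t_0)$ for all $j$.

If $z$ has dyadic coordinates and $\mu_r(z)<a$, then $2^jz\in\mathcal A(2^ja)$ for large $j$, so $z\in\mathcal C(t_0)$. Since $\mathcal C(t_0)$ is closed, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
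We use Alexander's iteration~\cite{Al}. For $t\ge1$, let
$$\delta(t)=\max\{h(x)-\mu_r(x):\ x\in\Z^d,\ \mu_r(x)\le t\},$$
and put $q=4(d+1)$. By \eqref{det} and \eqref{normbounds}, $\delta(t)\le Jt+1+3J\le5Jt$. If $t<2q$ or $t<qD'\Delta(t)$, this already gives $\delta(t)\le C\Delta(t)$.

Assume now that $t\ge2q$ and $t\ge qD'\Delta(t)$. We claim that
\begin{equation}\label{recursion}
\delta(t)\le qD'\Delta(t)+\delta(t/2).
\end{equation}
It suffices to consider $x\in\Z^d$ with $t/2<\mu_r(x)\le t$. Set $t_0=\mu_r(x)/q+D'\Delta(t)$. Then $1\le t_0\le2t/q\le t$, and so
$$t_0-D'\Delta(t_0)\ge\mu_r(x)/q\ge1.$$
By Lemma~\ref{hull}, $x/q\in\mathcal C(t_0)$. Carath\'eodory's theorem gives $v_0,\dots,v_d\in\mathcal A(t_0)$ and $\alpha_0,\dots,\alpha_d\ge0$ with $\sum_i\alpha_i=q$ and $x=\sum_i\alpha_iv_i$.

The remainder $z=x-\sum_i\lfloor\alpha_i\rfloor v_i$ belongs to $\Z^d$. Since $\mu_r(v_i)\le h(v_i)\le t_0$,
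$$
\mu_r(z)\le\sum_i(\alpha_i-\lfloor\alpha_i\rfloor)\,t_0\le(d+1)t_0\le t/2.
$$
By subadditivity of $h$,
$$
h(x)\le\sum_i\lfloor\alpha_i\rfloor\,t_0+\mu_r(z)+\delta(t/2)\le qt_0+\delta(t/2)=\mu_r(x)+qD'\Delta(t)+\delta(t/2).
$$
This proves \eqref{recursion}.

For $t\ge2$, we have $\Delta(t/2)\le\Delta(t)/\sqrt2$. An induction on $\lfloor\log_2t\rfloor$ therefore yields $\delta(t)\le C\Delta(t)$ for all $t\ge1$. Finally, if $\|x\|\ge r$, we take $t=\|x\|/r$, which is at least $\max(1,\mu_r(x))$ by \eqref{normbounds}.
\end{proof}

\end{document}
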